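# Representations of the exceptional groups of Lie type which are irreducible over subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. The Aschbacher–Scott program

Aschbacher's theorem [A] places each maximal subgroup of a finite classical group either in one of eight geometric families or in the family $\mathcal S$ of almost quasi-simple, absolutely irreducible subgroups. The main obstacle to a converse is that one member of $\mathcal S$ may contain another. This leads to the following problem, in which $\mathbb F$ is an algebraically closed field of characteristic $\ell\ge0$.

**Problem 1.1.** Given an almost quasi-simple group $G$, find all proper subgroups $H$ and all $\mathbb FG$-modules $V$ with $\dim V>1$ for which $V{\downarrow}_H$ is irreducible.

For groups of alternating type see [KMT] and the references there. Suppose that $G$ is of Lie type in characteristic $p\ne\ell$. The study of the pairs in which $H$ is also of Lie type in characteristic $p$ goes back to Seitz [S]. Kleshchev and Tiep [KT] solved the problem for $SL_n(q)\le G\le GL_n(q)$. The small exceptional groups $G_2$, ${}^2B_2$, ${}^2G_2$, ${}^3D_4$ and ${}^2F_4$ were treated by Nguyen, Tiep and Himstedt [N, NT, HNT]. These papers rely on Dipper–James theory or on explicit character tables.

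For $F_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$ the irreducible Brauer characters are not known, and to our knowledge the problem has remained open. We solve it for the quasi-simple groups in these five families, for all $q\ge7$ and all $\ell\neq p$. Bad primes $p$ and $\ell$ are allowed.

### 1.2. Notation

Throughout, $q=p^f\ge7$ and $\ell\ne p$. The group $G=\mathbf G^F$ is one of $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$, with $\mathbf G$ simply connected. It is the universal cover of its simple quotient.

The maximal parabolic subgroups $P_i=Q_iL_i$ are numbered as in Bourbaki. Unipotent characters are named as in [C], and $\Phi_n$ is the $n$th cyclotomic polynomial evaluated at $q$. The reduction modulo $\ell$ of an ordinary character $\rho$ is denoted by $\hat\rho$.

**Table I.**

| $G$ | $a$ | $\mathfrak b(G)$ | $\rho$ | $\rho(1)$ |
|---|---|---|---|---|
| $F_4(q)$ | 1 | $\frac13q^{14}$ | $\rho_0$ (semisimple, $q$ odd) | $q^8+q^4+1$ |
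| | | | $\phi_{4,1}$ | $\frac12q\Phi_2^2\Phi_6^2\Phi_8$ |
| | | | $\phi'_{2,4},\ \phi''_{2,4}$ | $\frac12q\Phi_4\Phi_8\Phi_{12}$ |
| | | | $B_{2,1}$ | $\frac12q\Phi_1^2\Phi_3^2\Phi_8$ |
| $E_6(q)$ | 2 | $\frac56q^{16}$ | $\phi_{6,1}$ | $q\Phi_8\Phi_9$ |
| ${}^2E_6(q)$ | 2 | $\frac56q^{16}$ | $\phi'_{2,4}$ | $q\Phi_8\Phi_{18}$ |
| $E_7(q)$ | 4 | $\frac56q^{26}$ | $\phi_{7,1}$ | $q\Phi_7\Phi_{12}\Phi_{14}$ |
| $E_8(q)$ | 8 | $\frac56q^{46}$ | $\phi_{8,1}$ | $q\Phi_4^2\Phi_8\Phi_{12}\Phi_{20}\Phi_{24}$ |

### 1.3. Statements of the main results

Subgroups are given up to $G$-conjugacy.

**Theorem 1.2.** *Let $H$ be a proper subgroup of $G$, and let $V$ be an irreducible $\mathbb FG$-module with $\dim V>1$. Then $V{\downarrow}_H$ is irreducible if and only if one of the following holds.*

(i) *$G=F_4(q)$ with $q$ odd, $H={}^3D_4(q)$ or ${}^3D_4(q).3$, and $V$ is the unique nontrivial composition factor of $\hat\rho_0$.*

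(ii) *$G=E_6(q)$ with $q\not\equiv1\pmod3$, $H=P_1$ or $P_6$, and $V$ is the reduction modulo $\ell$ of one of the cuspidal unipotent characters $E_6[\theta]$, $E_6[\theta^2]$, of degree $\frac13q^7\Phi_1^6\Phi_2^4\Phi_4^2\Phi_5\Phi_8$.*

In particular, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$ and $F_4(2^f)$ have no irreducible restrictions at all. The twenty groups of these five types with $q\le5$ are not treated here.

The proof requires a classification of the modules of small dimension. Lower bounds for the smallest dimension were found in [LaS, Ho, MMT]. For results of this kind on classical groups see [GMST, MM].

**Theorem 1.3.** *Let $V$ be an irreducible $\mathbb FG$-module with $1<\dim V\le\mathfrak b(G)$. Then the Brauer character of $V$ is $\hat\rho-k\cdot1_G$ for some $\rho$ in Table I and some $k\ge0$.*

We work with eigenspaces of unipotent subgroups, following Landazuri and Seitz [LaS]. The idea of recognizing small modules by local properties comes from [GMST]. Here it takes the form of Lemma 3.1, which recovers a module from one eigenspace of a long root subgroup.

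Large modules are excluded by comparing two estimates of $\dim V$ in which the same unknown multiplicity appears and cancels. This develops a Frobenius reciprocity argument used in [NT] for ${}^3D_4(q)<{}^3D_4(q^2)$. The use of an automorphism centralizing $H$ is taken from [KT, NT], and the treatment of almost liftable modules extends an argument in [N].

The pair in (i) is a finite analogue of the shared orbit pair $(D_4,F_4)$ of [BK], and we claim no priority for that example when $\ell=0$. Case (ii) resembles the parabolic examples for $GL_n(q)$ in [KT].

## 2. Preliminaries

### 2.1. More notation

For a subgroup $R$ and a linear character $\lambda$ of $R$, we write $V^R$ for the fixed space and $V_\lambda$ for the $\lambda$-eigenspace. We say that $\lambda$ *occurs* if $V_\lambda\ne0$. Characters of $\mathbb F_q$-spaces are identified with linear forms. For $n\ge3$, let $r_n$ be a primitive prime divisor of $q^n-1$.

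Let $V$ be a nontrivial irreducible $\mathbb FG$-module. If $R\lhd H$ is not central in $G$ and $V^R\neq0$, then $V{\downarrow}_H$ is reducible. If $V{\downarrow}_H$ is irreducible and $V_1\ne0$ is a submodule for $H_1\le H$, then

$$\dim V\le(H:H_1)\dim V_1.\tag{2.1}$$

**Lemma 2.1** [BM, HM]. *Every irreducible Brauer character of $G$ lies in a union of blocks $\mathcal E_\ell(G,s)$, where $s$ is a semisimple $\ell'$-element of the dual group $G^*$. Its degree is then divisible by $(G^*:C_{G^*}(s))_{p'}$.*

### 2.2. Root subgroups

We collect standard facts on parabolic subgroups; see [ABS, CKS, LaS]. Fix a maximally split torus. A cocharacter $\omega$ defined over $\mathbb F_q$ determines a parabolic subgroup $P(\omega)=Q(\omega)L(\omega)$ of $G$.

Call a root *rational* if it is long and fixed by $F$. A *point* is a conjugate of a root subgroup $X_\delta$ with $\delta$ rational. Every pair of points is conjugate to a pair $(X_\delta,X_\epsilon)$ with $\delta,\epsilon$ in a subsystem $D_4$ of rational roots. The points are *collinear* if $\langle\delta,\epsilon^\vee\rangle=1$, and *opposite* if $\epsilon=-\delta$. Two points which are not opposite are collinear with a common point.

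The product of two collinear points is a *line*. It is a union of $q+1$ points, and its normalizer is transitive on its nontrivial characters. Each line lies in a group of order $q^3$ all of whose hyperplanes are lines. Hence lines have nonzero fixed vectors on every nonzero $\mathbb FG$-module.

Fix rational roots $\alpha,\alpha'$ with $\langle\alpha',\alpha^\vee\rangle=1$. Let $U_{ij}\le G$ be the unipotent subgroup belonging to the roots whose pairings with $\alpha^\vee,\alpha'^\vee$ are $i,j$. Put

$$Z=U_{21},\quad Z'=U_{12},\quad X=U_{-1,1},\quad J=U_{11},\quad J^-=U_{10},\quad N=U_{01}.$$

Then $Z,Z',X$ are points and $\Lambda=ZZ'$ is a line. Put $P=P(\alpha^\vee)=N_G(Z)$, $Q=Q(\alpha^\vee)$ and $Q'=Q(\alpha'^\vee)$. We have

$$C:=C_G(Z)=QK,\qquad Q'/Z'\cong Z\times J\times N\times X,$$

where $K$ is the derived group of $L(\alpha^\vee)$. Let $D$ be the derived group of $L(\alpha^\vee)\cap L(\alpha'^\vee)$.

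| $G$ | $K$ | $D$ | characters of $N$, or of $J$ |
|---|---|---|---|
| $F_4(q)$ | $Sp_6(q)$ | $SL_3(q)$ | ternary quadratic forms |
| $E_6(q)$ | $SL_6(q)$ | $SL_3(q)^2$ | $3\times3$ matrices |
| ${}^2E_6(q)$ | $SU_6(q)$ | $SL_3(q^2)$ | ternary Hermitian forms |
| $E_7(q)$ | $\mathrm{Spin}_{12}^+(q)$ | $SL_6(q)$ | alternating forms on $\mathbb F_q^6$ |
| $E_8(q)$ | $E_7(q)$ | $E_6(q)$ | vectors of a 27-dimensional module |

Fix a nontrivial character $\chi$ of $Z$. The group $P/C$ permutes such characters regularly. So $V_\chi\neq0$ for every nontrivial irreducible $V$.

Suppose that $G\ne F_4(2^f)$. Then $Q$ has a unique irreducible module $W$ lying over $\chi$. It has dimension $q^{3a+4}$, its character vanishes outside $Z$, and it extends uniquely to $C$. For any $\mathbb FG$-module $V$ there is therefore a $K$-module $M=M(V)$ with

$$V_\chi=W\otimes M,\qquad\dim V\ge(q-1)q^{3a+4}\dim M.\tag{2.2}$$

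The space $W^{Z'}$ is irreducible under $\Lambda JJ^-$. The space $W^{Z'J}$ is one-dimensional and fixed by $ND$. Writing characters of $Q'/Z'$ as quadruples, we obtain an isomorphism of $ND$-modules

$$M\cong V_\chi^{Z'J}=\bigoplus_{\kappa,b}V_{(\chi,1,\kappa,b)}.\tag{2.3}$$

Every nontrivial character of $Q'/Z'$ is conjugate under $L(\alpha'^\vee)$ to some $(\chi,1,\kappa,b)$.

Suppose that $G=F_4(2^f)$. Then $|Z(Q)|=q^7$. The characters $\mu$ of $Z(Q)$ extending $\chi$ correspond to the quadratic forms which polarize to the symplectic form of $K$, and their stabilizers are $O_6^\pm(q)$. As above, $V_\mu=W_\mu\otimes M_\mu$, where $W_\mu$ has dimension $q^4$ and is irreducible for $Q$, and $M_\mu$ is an $O_6^\pm(q)$-module. In particular, the bound $\dim V\ge(q-1)q^{3a+4}$ for nontrivial irreducible $V$ holds here too.

For any $G$, fix orthogonal rational roots $\beta,\gamma$ of $N$. Put $\omega=\alpha^\vee+\beta^\vee$, and let $A$ be the subgroup of $Q(\omega)$ of weight 2. It is a nondegenerate quadratic space of dimension $a+6$ whose singular 1-spaces are points. We have $A=(Z\times X_\beta)\perp A_0$, where $A_0\le Q$.

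A character $\nu$ of $A$ is *nonsingular* if its kernel is a nondegenerate hyperplane. In that case the commutator form on $Q(\omega)/A$ defined by $\nu$ is nondegenerate. So $V_\nu$ is a multiple of an irreducible $Q(\omega)$-module $W_\nu$ of dimension $q^{4a}$ whose character vanishes outside $A$.

In type $E$ the nonsingular characters form one $L(\omega)$-orbit, of length greater than $\frac56|A|$. In type $F_4$ they form two orbits, of plus and minus type, with lengths $\frac12(q-1)q^3(q^3\pm1)$.

**Lemma 2.2.** *Let $G\ne F_4(2^f)$. If $K$ acts nontrivially on $M$, then a nonsingular character of $A$ occurs in $V$.*

*Proof.* The group $X_\beta$ does not act by scalars on $M$, hence not on $V_\chi^{A_0}=W^{A_0}\otimes M$. So some character occurs which is trivial on $A_0$ and nontrivial on both $Z$ and $X_\beta$. It is nonsingular. ∎

For $F_4(q)$ and ${}^2E_6(q)$ we need one more configuration. In the relative root system $F_4$ take $\alpha=e_1+e_2$ and $\alpha'=e_1+e_3$. The roots of $J$ are $e_1\pm e_4$, $e_2+e_3$ and their pairwise half-sums. Let $A^*$ be the conjugate of $A$ with roots $e_1$ and $e_1\pm e_i$.

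Inside $A^*$ we have $\Lambda^\perp=A^*\cap\Lambda J$. Restricting a character of $J$ to $\Lambda^\perp/\Lambda$ amounts to restricting a ternary form to a 2-space. A character of $A^*$ trivial on $\Lambda$ is nonsingular exactly when the resulting binary form is nondegenerate. In $F_4(q)$ it is of plus type exactly when that form is hyperbolic.

### 2.3. Some large subgroups

**Table II.**

| $\mathbf G$ | first list | second list |
|---|---|---|
| $F_4$ | $B_4$ | $D_4$, $A_1C_3$ ($p$ odd) |
| $E_6$ | $A_1A_5$, $D_5T_1$, $F_4$, $C_4$ ($p$ odd) | $D_4T_2$ |
| $E_7$ | $A_1D_6$, $A_7$, $E_6T_1$ | $A_2A_5$, $A_1F_4$ |
| $E_8$ | $A_1E_7$, $D_8$ | $A_8$, $A_2E_6$, $G_2F_4$ |

**Proposition 2.3.** *Suppose that a maximal subgroup $H<G$ is irreducible on a nontrivial irreducible $\mathbb FG$-module $V$. Up to a graph automorphism of $F_4(2^f)$, one of the following holds.*

(i) *$H$ is parabolic.*

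(ii) *$H=\{g\in G\mid F_0(g)\in gZ(G)\}$, where $F_0$ is a Frobenius map over $\mathbb F_{q_0}$ with $F_0^r=F$ and $r$ prime.*

(iii) *$H={}^2F_4(q)<F_4(q)$ and $\dim V\le\mathfrak b(G)$.*

(iv) *$H=N_G(\mathbf H)$ for an $F$-stable connected subgroup $\mathbf H$ in Table II. If $\dim V>\mathfrak b(G)$, then $\mathbf H$ is in the first list.*

*Proof.* We apply [LS, Theorem 8], supplemented by the subgroup $F_4<E_8$ of [CST]. By §2.2, $\dim V\ge(q-1)q^{3a+4}$. Since $|{}^2F_4(q)|<q^{26}$, the inequality in (iii) is automatic. Apart from (i)–(iii), the cited theorem leaves two kinds of subgroups.

The first kind consists of the normalizers of an explicit list of connected reductive subgroups $\mathbf H$. Suppose that $\mathbf H$ has semisimple rank $r$ and $n$ positive roots. Every irreducible character of $\mathbf H^F$ has degree at most $(\mathbf H^F:T)_{p'}$ for some maximal torus $T$, by [S]. Hence

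$$\dim V\le(H:\mathbf H^FZ(G))\Big(\frac q{q-1}\Big)^rq^n.\tag{2.4}$$

Among the subgroups not in Table II, the largest bounds come from $A_1G_2<F_4$, $A_2^3<E_6$, $A_1^3D_4<E_7$ and $D_4^2<E_8$. They are less than $2q^7$, $16q^9$, $18q^{15}$ and $42q^{24}$, which are too small. For the second lists the bounds are less than $12q^{12}$, $12q^{12}$, $3q^{25}$ and $7q^{39}$, and hence less than $\mathfrak b(G)$.

The second kind consists of the exotic local subgroups, the Borovik subgroup, and subgroups which are almost simple modulo $Z(G)$. For the last of these, the socle is in an explicit finite list, or is of Lie type over a field $\mathbb F_{q_0}$ of characteristic $p$. In the latter case its rank is at most half that of $\mathbf G$, and one of the following holds:

- $q_0\le9$, which forces $q_0\le q$;
- the socle is $A_2^\pm(16)$;
- the socle has type $A_1$, ${}^2B_2$ or ${}^2G_2$, and $q_0\le(2,p-1)t$, where $t=68,124,388,1312$ for $F_4,E_6,E_7,E_8$.

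If $q_0\le q$, then $|H/Z(G)|$ is at most $4q^{14}$, $4q^{21}$, $4q^{21}$, $6q^{52}$ respectively. In these cases, and by inspection in the finitely many others, $|H/Z(G)|<(\dim V)^2$. This is impossible. ∎

## 3. Modules of small dimension

### 3.1. An extension lemma

The point $X$ fixes the character $\chi\times1$ of $\Lambda=Z\times Z'$. So it acts on $V_\chi^{Z'}$, although it does not lie in $C$.

**Lemma 3.1.** *Let $V$ be any $\mathbb FG$-module. Let $Y$ be a $C$-submodule of $V_\chi$ such that $Y^{Z'}$ is $X$-stable. Then $(\mathbb FG\cdot Y)_\chi=Y$.*

*Proof.* For a point $S={}^gZ$ put
$$Y(S)=g\,\mathbb FP\cdot Y,\qquad f_S=1-\frac1q\sum_{s\in S}s.$$
Then $Y(S)$ is an $N_G(S)$-submodule of $f_SV$. Moreover $Y(Z)_\chi=Y$ and $\mathbb FG\cdot Y=\sum_SY(S)$. So it suffices to prove that

$$f_SY(S')\subseteq Y(S)\quad\text{for all points }S,S'.\tag{3.1}$$

1) Let $\lambda$ be a nontrivial character of a line. We claim that $Y(S)\cap V_\lambda$ is the same for the $q$ points $S$ of that line on which $\lambda$ is nontrivial. We may take $\lambda=\chi\times1$. Then $X$ permutes these points transitively and stabilizes $Y(Z)\cap V_\lambda=Y^{Z'}$. This proves the claim. Decomposing $Y(S')$ into eigenspaces of the line gives (3.1) for collinear points.

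2) Let $S$ and $S'$ be collinear with a point $S_0$, and put $Q_0=O_p(N_G(S_0))$. Write
$$Y(S')=f_{S_0}Y(S')\oplus Y(S')^{S_0}.$$
By 1), the first summand lies in $Y(S_0)$, and $f_S$ maps it into $Y(S)$.

Again by 1), the second summand depends only on the line $S_0S'$. It is therefore $Q_0$-stable, and is the sum of the spaces $Y(S')\cap V_\xi$ over the characters $\xi$ of $Q_0/S_0$. If $\xi$ is trivial on $S$, then $f_S$ kills $V_\xi$. So it suffices to show that
$$Y(S)\cap V_\xi=Y(S')\cap V_\xi$$
when $\xi$ is nontrivial on both $S$ and $S'$. By 1), it is enough to join $S$ to $S'$ by a chain of collinear points of $Q_0$ on which $\xi$ is nontrivial.

By the Bruhat decomposition of the Levi factor, we may assume that the lines $S_0S$ and $S_0S'$ lie in a subsystem subgroup $D_4(q)$. The lines of $D_4(q)$ through $S_0$ correspond to the pure tensors in $(\mathbb F_q^2)^{\otimes3}$, up to scalars. Tensors differing in only one factor are represented by collinear points, and $\xi$ restricts to a trilinear form.

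A nonzero bilinear form has at most $2q+1$ zeros on $\mathbb P^1\times\mathbb P^1$, and $2(2q+1)<(q+1)^2$. So any two nonzero slices $\xi(u,\cdot,\cdot)$ are nonzero at a common place. The same is true of two nonzero linear forms on $\mathbb P^1$. Hence any two places where $\xi\ne0$ can be joined, through such places, by changing one factor at a time.

3) Let $S$ and $S'$ be opposite. In a subgroup $SL_3(q)$ containing both, choose points $S_1,S_2$ with $[S_1,S_2]=S'$ which are collinear with $S'$ and not opposite to $S$. Since $S'$ has no fixed vectors on $Y(S')$, step 1) gives
$$Y(S')=f_{S_1}Y(S')+f_{S_2}Y(S')\subseteq Y(S_1)+Y(S_2).$$
Now (3.1) follows from 2). ∎

### 3.2. Small modules

**Definition 3.2.** A $C$-module lying over $\chi$ is *small* in the following cases:

- $G$ is of type $E$, and $K$ acts trivially on $M$;
- $G=F_4(q)$ with $q$ odd, and each composition factor of $M$ is trivial or a Weil module of dimension $(q^3\pm1)/2$;
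- $G=F_4(2^f)$, and $\Omega_6^\pm(q)$ acts trivially on each $M_\mu$.

In characteristic 0 there are respectively 1, 5 and 4 irreducible small modules. Every irreducible small module in characteristic $\ell$ is the reduction of one of these.

**Lemma 3.3.** *If $\dim V\le\mathfrak b(G)$, then $V_\chi$ is small.*

*Proof.* In type $E$, if $V_\chi$ is not small, then Lemma 2.2 gives $\dim V>\frac56|A|q^{4a}=\mathfrak b(G)$.

Let $G=F_4(q)$. A module on which $SL_4^\pm(q)$ acts nontrivially has dimension at least $q^3-q^2$, by [LaS]. Also

$$\tfrac12(q-1)q^3(q^3-1)\cdot q^4\cdot(q^3-q^2)>\tfrac13q^{14}.\tag{3.2}$$

This settles the case of even $q$.

Let $q$ be odd. For nonsingular $\nu$ write $V_\nu=W_\nu\otimes M_\nu$, where $M_\nu$ is a module for $\mathrm{Spin}_6^\pm(q)=SL_4^\pm(q)$. By (3.2) this group acts trivially on $M_\nu$.

Take $\nu$ equal to $\chi$ on $Z$, trivial on $A_0$, and equal to any $\chi'\neq1$ on $X_\beta$. In the Schrödinger model, $X_\beta$ acts trivially on $W^{A_0}$. So $V_\nu=W^{A_0}\otimes M_{\chi'}$. Inside $Sp_6(q)$ we have $M_{\chi'}=W'\otimes M_2$, where $W'$ is the Weil module of $q^{1+4}{:}Sp_4(q)$ and $M_2$ is an $Sp_4(q)$-module. Since $W^{A_0}\otimes W'=W_\nu$, the module $M_2$ is the restriction of $M_\nu$. Hence $Sp_4(q)$ acts trivially on it.

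It follows that all characters of $N$ on $M$ have rank at most 1. By the local characterization in [GMST, §2], a nontrivial irreducible $Sp_6(q)$-module with this property is a Weil module. ∎

**Proposition 3.4.** *Let $V,V'$ be nontrivial irreducible $\mathbb FG$-modules. Assume that $V_\chi$ and $V'_\chi$ are small and that $V'_\chi$ is semisimple. Then every $C$-homomorphism $V'_\chi\to V_\chi$ extends to a $G$-homomorphism $V'\to V$.*

*Proof.* Put $R=\Lambda JJ^-ND$, a subgroup of $C$ which is normal in $N_G(\Lambda)$. Put
$$\mathcal H=\operatorname{Hom}_R\big((V'_\chi)^{Z'},V_\chi^{Z'}\big).$$
It suffices to show that $X$ acts trivially on $\mathcal H$. Indeed, Lemma 3.1 then applies to the graph $Y\subseteq(V'\oplus V)_\chi$ of the given homomorphism. The submodule $\mathbb FG\cdot Y$ meets $V$ trivially and projects onto $V'$, so it is the graph of the required extension.

Let $t$ generate the squares in $\mathbb F_q^\times$, and put $h=\gamma^\vee(t)$. The group $\langle h\rangle$ has order at least 3 and permutes the nontrivial characters of $X$ freely. If $X$ acts nontrivially on $\mathcal H$, the minimal polynomial of $h$ on $\mathcal H$ therefore has degree at least 3. We show instead that $(h-1)^2\mathcal H=0$.

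If $G\ne F_4(2^f)$, then $\mathcal H=\operatorname{Hom}_{ND}(M',M)$, where $M'=M(V')$. So in type $E$ the element $h$ acts trivially.

Let $G=F_4(q)$ with $q$ odd. Every nontrivial character of $N$ on $M$ or $M'$ is $D$-conjugate to a character $\kappa$ supported on $X_\beta$. In the notation of the previous proof, $M_\kappa=W'_\kappa\otimes M_2$, with $Sp_4(q)$ trivial on $M_2$. The torus $\gamma^\vee$ acts on $W'_\kappa$ by the quadratic character. So $h$ is trivial on $M_\kappa$ and on $M'_\kappa$. It is also trivial on $(M')^N$, since $M'$ is a direct sum of trivial and Weil modules.

It remains in this case to prove that $(h-1)^2M^N=0$. The perfect group $D$ has only trivial composition factors on $M^N$, so it acts trivially there. Let $M_1$ be the fixed space of the unipotent radical of the parabolic subgroup of $K$ with Levi factor $GL_2(q)\times\langle X_{\pm\beta}\rangle$. Then $M_1$ is the sum of $M^N$ and subspaces of the spaces $M_\kappa$ above. As $h$ centralizes $\langle X_{\pm\beta}\rangle$, the space $(h-1)M_1$ is an $\langle X_{\pm\beta}\rangle$-submodule contained in $M^N$. It is fixed by $X_\beta$, hence by $\langle X_{\pm\beta}\rangle$, hence by $h\in\beta^\vee(t)D$.

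Finally let $G=F_4(2^f)$. An element of $\mathcal H$ is a family of maps $M'_\mu\to M_\mu$. The Lagrangian subspace fixed by $ND$ contains a 2-space which is totally singular for $\mu$. So its stabilizer in $\Omega(\mu)\cong\Omega_6^\pm(q)$ realizes every determinant on it. Thus $h\in ND\cdot\Omega(\mu)$ for each $\mu$. As $\Omega(\mu)$ is trivial on $M_\mu$ and $M'_\mu$, the element $h$ acts trivially on $\mathcal H$. ∎

The next result contains Theorem 1.3.

**Theorem 3.5.** *For a nontrivial irreducible $\mathbb FG$-module $V$, the following are equivalent.*

(i) *$\dim V\le\mathfrak b(G)$.*

(ii) *$V_\chi$ is small.*

(iii) *$V$ has Brauer character $\hat\rho-k\cdot1_G$ with $\rho$ in Table I and $k\ge0$.*

*If these hold, then $V_\chi$ is an irreducible $C$-module, and we call $V$ small.*

*Proof.* Clearly (iii) implies (i), and (i) implies (ii) by Lemma 3.3.

Apply Lemma 3.3 and Proposition 3.4 in characteristic 0. They show that the $C$-modules $\rho_\chi$, for $\rho$ in Table I, are small, irreducible and pairwise non-isomorphic. By counting, they are all the irreducible small modules.

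Now assume (ii), and let $Y$ be an irreducible submodule of $V_\chi$. It is the reduction of some $\rho_\chi$. Taking $\chi$-eigenspaces is exact and kills no nontrivial irreducible module. So $\hat\rho$ has exactly one nontrivial composition factor $V'$, and $V'_\chi\cong Y$. By Proposition 3.4, $V\cong V'$. ∎

By (2.2), $\dim M(\rho_0)=1$. So $\hat\rho_0$ has exactly one nontrivial composition factor for every $\ell$.

**Lemma 3.6.** *Let $G\ne F_4(2^f)$, and let $V$ be nontrivial and irreducible, with $K$ trivial on $M$. Then the nontrivial characters of $Q'/Z'$ occurring in $V$ are the conjugates of $\xi_0=(\chi,1,1,1)$, each with multiplicity one. Moreover, $V$ is reducible over every proper parabolic subgroup.*

*Proof.* By Theorem 3.5, $\dim M=1$. So only one character $(\chi,1,\kappa,b)$ appears in (2.3). It is fixed by $D$ and by $\gamma^\vee$, hence equals $\xi_0$.

The perfect group $U_{-1,0}D$ fixes $\xi_0$, and so acts trivially on $V_{\xi_0}$. Choose a positive system containing the roots of $Q'U_{-1,0}$. Then $\alpha$ is simple, and $V_{\xi_0}$ is fixed by all the other positive root subgroups. So the unipotent radical of every maximal parabolic subgroup not conjugate to $P$ has a fixed vector. For $P$ itself, use $V^Z\neq0$. ∎

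## 4. Restricting to parabolic subgroups

### 4.1. Reduction to $E_6(q)$

In $E_6(q)$ the group $Q_1$ is a half-spin module for $L_1$. Its nontrivial characters form two orbits: the pure spinors, and the others, which we call *general*. The same applies to $Q_6$.

**Proposition 4.1.** *Suppose that a maximal parabolic subgroup $H$ is irreducible on a nontrivial irreducible $\mathbb FG$-module $V$. Then $G=E_6(q)$, $H=P_1$ or $P_6$, and only general characters of $O_p(H)$ occur in $V$.*

*Proof.* If $G=F_4(2^f)$, then up to a graph automorphism $H$ normalizes a point or a line. These have fixed vectors, a contradiction. In all other cases a nonsingular character of $A$ occurs, by Lemmas 2.2 and 3.6.

1) Let $G=F_4(q)$ or ${}^2E_6(q)$. Take a character of $J$ on $V^\Lambda$. A ternary quadratic or Hermitian form is isotropic, so it is degenerate on some 2-space. Conjugating by $D$ and using the end of §2.2, we find a character of $A^*$ in $V$ which is not nonsingular. By Clifford's theorem, $H$ is not conjugate to $P(\omega)$. This character is also trivial on a maximal totally singular subspace of $A^*$. Each of the other three maximal parabolic subgroups normalizes a totally singular subspace, so they are excluded too.

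2) Let $G$ be untwisted of type $E$. We claim that $V^A\neq0$. In $E_6(q)$ we may take $A=Q_1\cap Q_6$, and every character of $Q_1$ is conjugate to one which is trivial on $A$.

In $E_7(q)$ and $E_8(q)$, take a character $\xi=(\chi,1,\kappa,b)$ occurring in (2.3). The stabilizer $D_\kappa$ acts on $V_\xi$. It contains a line, unless $D=SL_6(q)$ and $D_\kappa=Sp_6(q)$. Indeed, every vector of the 27-dimensional module is fixed by a subsystem subgroup $D_4(q)$. A degenerate alternating form is fixed by all transvections whose centre is a given radical vector.

Every character of a line is trivial on a point. The same is true for the Siegel radical of $Sp_6(q)$, since ternary quadratic forms are isotropic. So some point $S\le D_\kappa$ fixes a nonzero vector of $V_\xi$. This vector is fixed by $Z'[Q',S]S$, which is a conjugate of $A$.

3) Let $R_i\lhd P_i$ be the product of the root subgroups with maximal $\alpha_i$-coefficient. Take $A=R_1$ in $E_8$, $A=R_6$ in $E_7$, and $A=Q_1\cap Q_6$ in $E_6$. Suppose that $Q_i$ is not abelian. Then $R_i\le A$, except for $i=2$ in $E_7$ and $E_8$, and $i=3,5$ in $E_6$.

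In these exceptional cases $R_iA/A$ is a highest weight 1-space $\langle v\rangle$ of a half-spin module in $Q(\omega)/A$, or is $v\otimes\mathbb F_q^2$ in type $E_7$. The half-spin module contains a 3-space all of whose 1-spaces are conjugate to $\langle v\rangle$. So every character of $Q(\omega)/A$ is trivial on a conjugate of $R_iA/A$. Hence $V^{R_i}\ne0$ whenever $Q_i$ is not abelian.

4) Let $H=P_7<E_7(q)$. The characters of $Q_7$ in $V$ all have the same rank, as elements of the exceptional Jordan algebra. This rank is at least 2 because a nonsingular character of $A$ occurs. It is at most 2 because $V^A\ne0$.

By 3), some character $\tau$ of $Q_2/R_2$ occurs. It is an alternating trilinear form on $\mathbb F_q^7$. Grade $Q_7$ by the coefficient of $\alpha_2$. The pieces of degrees $0,1,2$ have dimensions $6,15,6$. For each $0\ne v\in\mathbb F_q^7$, a conjugate of $\tau$ gives a character of $Q_7$ in $V$ which is trivial in degree 2 and equals $\tau(v,\cdot,\cdot)$ in degree 1. The determinant of this character is, up to sign, the Pfaffian of $\tau(v,\cdot,\cdot)$. Its rank is at most 1 if $\tau(v,\cdot,\cdot)=0$.

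Thus $\tau$ has zero radical and no contraction of rank 6. This remains true over $\overline{\mathbb F}_q$, because the second condition is the vanishing of cubic polynomials in $v$ and $q>3$. By [CH], the forms with zero radical over $\overline{\mathbb F}_q$ are equivalent to

$$123+456+147,\qquad152+174+163+243,\qquad146+157+245+367,$$
$$123+145+167,\qquad123+456+147+257+367.$$

Their contractions with $e_1+e_4$, $e_1$, $e_4+e_6$, $e_1$, $e_7$ respectively have rank 6, a contradiction.

5) Only $P_1$ and $P_6$ in $E_6(q)$ remain. A pure spinor does not restrict to a nonsingular character of $A$. So the single orbit which occurs is the general one. ∎

### 4.2. The subgroup $P_1$ of $E_6(q)$

In this subsection $G=E_6(q)$, $z=|Z(G)|=(3,q-1)$, and $x$ is a long root element. The results for $P_6$ follow by applying the graph automorphism.

There are $(q^8-1)(q^3+1)$ pure characters of $Q_1$ and $q^3(q^8-1)(q^5-1)$ general ones. The sums of their values at $x\in Q_1$ are $q^8-q^3-1$ and $-q^3(q^5-1)$ respectively. So a module with Brauer character $\varphi$ affords only general characters of $Q_1$ if and only if

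$$\varphi(x)=-\varphi(1)/(q^8-1).\tag{4.1}$$

The same criterion holds for $Q_6$.

**Lemma 4.2.** *The characters $E_6[\theta]$ and $E_6[\theta^2]$ satisfy* (4.1).

*Proof.* Let $\rho$ be one of them. For $w$ in the Weyl group, let $m_w$ be its multiplicity in the Deligne–Lusztig character $R_{T_w}(1)$. By [C, Chapter 13],
$$m_w=\tfrac13(\phi_{80,7}+\phi_{20,10}-\phi_{90,8}-\phi_{10,9})(w).$$
This is nonzero on four classes, all of sign $+1$. In the table, $c_w$ is the order of the centralizer of $w$, and the trace is taken on the reflection representation.

| order of $T_w$ | $\Phi_3\Phi_{12}$ | $\Phi_9$ | $\Phi_3\Phi_6^2$ | $\Phi_3^3$ |
|---|---|---|---|---|
| $c_w$ | 12 | 9 | 72 | 648 |
| $m_w$ | 1 | $-1$ | 3 | $-9$ |
| $\operatorname{tr}w$ | $-1$ | 0 | 1 | $-3$ |

Summing over these classes gives
$$s_0:=\sum\frac{m_w}{c_w|T_w|}=\frac{q^7}{3\Phi_3^3\Phi_6^2\Phi_9\Phi_{12}},\qquad s_1:=\sum\frac{m_w\operatorname{tr}w}{c_w|T_w|}=-\frac{q^4}{3\Phi_3^3\Phi_6^2\Phi_{12}}.$$

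Let $R$ be the almost character attached to $\phi_{6,25}$, the reflection character tensored with the sign. The standard identities for Green functions give
$$\rho(1)=|G|_{p'}s_0,\qquad\sum_{u\text{ unipotent}}\rho(u)R(u)=|G|s_1.$$
The Springer correspondence attaches $\phi_{6,25}$ to the class of $x$. So $R(1)=q^{25}\Phi_8\Phi_9$, $R(x)=q^{25}$, and $R$ vanishes on the other unipotent classes; see [GM, §2.8]. Therefore
$$|x^G|\,\frac{\rho(x)}{\rho(1)}=q^{11}\frac{s_1}{s_0}-\Phi_8\Phi_9=-\Phi_9(q^8+q^4+1).$$
Since $|x^G|=(q^8-1)\Phi_9(q^8+q^4+1)$, the lemma follows. ∎

**Lemma 4.3.** *Let $Y$ be an irreducible $\mathbb FG_2(q)$-module on which a line of long root subgroups has no fixed vector. Then $Y$ is the reduction of one of the complex conjugate characters $G_2[\theta]$, $G_2[\theta^2]$, of degree $d=q(q^2-1)^2/3$.*

*Proof.* Let $S$ be a point of $G_2(q)$, and let $Q_0$ be the unipotent radical of its normalizer. Decomposing $Y$ under a line gives $\dim Y=(q+1)\dim Y^S$. The characters of $Q_0/S$ are binary cubic forms. Those occurring in $Y^S$ are nontrivial on every line through $S$, so they are irreducible. The irreducible forms make up one orbit, of length $q(q-1)^2(q+1)/3$. Hence $d$ divides $\dim Y$.

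Moreover, $Y$ affords no regular linear character of a Sylow $p$-subgroup, since such a character is trivial on a line.

The irreducible Brauer characters of $G_2(q)$ were described by Hiss and Shamash; see [H, HS] and the tables and references in [N, §3]. Discard those which afford a regular linear character. The remaining degrees are known, up to two possibilities for one of them when $\ell=3$. The only ones divisible by $d$ belong to the reductions of $G_2[\theta^{\pm1}]$, which are called $X_{19}$ and $\overline{X_{19}}$ there. ∎

Take $P(\omega)=P_1\cap P_6$. Then $Q(\omega)/A=Q_1/A\oplus Q_6/A$ is the sum of the two half-spin modules of $\mathrm{Spin}_8^+(q)$. Consider the characters $\eta=(y,y')$ with both components nonsingular.

The group $\mathrm{Spin}_8^+(q)$ is transitive on the pairs with given norms, with stabilizer $G_2(q)$. The torus scales the two norms by the weights $2\varpi_1-\varpi_6$ and $2\varpi_6-\varpi_1$. So $L(\omega)$ has $z$ orbits on these pairs, with stabilizers $G_2(q)\times Z(G)$. The diagonal automorphisms permute the orbits transitively. Let $I_\eta$ be the stabilizer of $\eta$ in $P(\omega)$. Then

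$$z\,(P_1:I_\eta)\,d=q^3(q^8-1)(q^5-1)\cdot(q-1)q^3(q^4-1)\cdot d=E_6[\theta](1).\tag{4.2}$$

**Lemma 4.4.** *Suppose that $V$ satisfies* (4.1). *Then*
$$V{\downarrow}_{P_1}=\bigoplus_\eta V_\eta{\uparrow}_{I_\eta}^{P_1},$$
*where $\eta$ runs over representatives of the $z$ orbits. A summand is irreducible if $V_\eta$ is. Every composition factor of $V_\eta{\downarrow}_{G_2(q)}$ is as in Lemma 4.3.*

*Proof.* A character $y$ of $Q_1/A$ is general as a character of $Q_1$ exactly when it is nonsingular. Its stabilizer in $P_1$ then lies in $P(\omega)$ and contains $Q(\omega)$. The same holds for $Q_6$. The first two assertions now follow from Clifford theory, applied first to $Q_1$ and then to $Q(\omega)$.

For the last assertion choose $\eta$ with $y$ trivial on the singular 1-space $R_3A/A$. Let $U=Q_3\cap L(\omega)$, a 6-dimensional quadratic space. The stabilizer of $y$ in $U$ is a nondegenerate hyperplane, and the stabilizer of $y'$ is a totally singular 3-space. So $U_\eta$ is a line of $G_2(q)$.

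Suppose that $U_\eta$ fixes a nonzero $v\in V_\eta$. Then $\sum_{u\in U}uv$ is nonzero and is fixed by $R_3U$. Now $R_3U$ lies in the conjugate of $Q_1$ by the simple reflection $s_1$, which is
$$R_3\cdot(Q_3\cap L_1)\cdot X_{-\alpha_1}.$$
The five roots of this group outside $R_3U$ have pairwise inner product 1. So its characters trivial on $R_3U$ are trivial or pure, contrary to (4.1). ∎

**Lemma 4.5.** *Let $f$ be a linear combination of ordinary characters in $\mathcal E_\ell(G,1)$. If $f$ vanishes on the $\ell'$-elements of $P_1$, then it vanishes on all $\ell'$-elements of $G$.*

*Proof.* Let $su$ be the Jordan decomposition of an $\ell'$-element. If $s\in P_1$, then $P_1$ contains a Sylow $p$-subgroup of $C_G(s)$. So $su$ is conjugate into $P_1$, and $f(su)=0$. This applies in particular when $s^2=1$.

Let $\mathbf L$ be an $F$-stable Levi subgroup containing $su$, and let $f_L$ be the Lusztig restriction of $f$. By the character formula [DM, 12.2], $f_L(su)$ is a linear combination of values $f(sv)$ with $v\in C_G(s)$ unipotent. It equals $f(su)$ if $C_{\mathbf G}(s)\le\mathbf L$. Lusztig restriction preserves Lusztig series, so the constituents of $f_L$ have central characters of $\ell$-power order. Thus $f_L$ is invariant under translation by $\ell'$-elements of $Z(\mathbf L)^F$. Consequently,

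$$f(su)=0\quad\text{if } C_{\mathbf G}(s)\le\mathbf L\text{ and }s=s_0s_1\text{ with }s_0^2=1,\ s_1\in Z(\mathbf L)^F_{\ell'}.\tag{4.3}$$

This covers all $s$ whose centralizer is a Levi subgroup. There are four other types of centralizer.

- In type $A_5A_1$, the element $s$ is an involution times a central element of $G$.
- In type $A_2^3$, it is conjugate to a product of three elements of order 3 in the factors of a split Levi subgroup of type $A_1^3$ in $L_1$.
- In type $A_3A_1^2T_1$, it lies in an $F$-stable Levi subgroup of type $D_5$. All of these are $G$-conjugate to that of $P_1$.
- In type $A_1^4T_2$, the centralizer lies in an $F$-stable Levi subgroup $\mathbf L$ of type $D_4$, and $s^2\in Z(\mathbf L)$. Either $\mathbf L^F$ is conjugate into $L_1$, or it has type ${}^3D_4$. In the latter case $Z(\mathbf L)^F$ has odd order, and (4.3) applies.

So in every case $s$ is conjugate into $P_1$ or satisfies (4.3). ∎

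**Theorem 4.6.** *A nontrivial irreducible module $V$ for $E_6(q)$ is irreducible over $P_1$ if and only if $z=1$ and $V$ is the reduction of $E_6[\theta]$ or $E_6[\theta^2]$. When $z=1$, both reductions are irreducible.*

*Proof.* Let $\rho=E_6[\theta^{\pm1}]$. It is invariant under diagonal automorphisms. By Lemmas 4.2 and 4.4 and by (4.2), each $\rho_\eta$ has dimension $d$. So $\rho_\eta$ is $G_2[\theta]$ or $G_2[\theta^2]$, and its reduction is irreducible. If $z=1$, then $\hat\rho{\downarrow}_{P_1}$ is therefore irreducible.

Both characters of $G_2(q)$ arise for a given $\eta$. Indeed, the two choices of $\rho$ are complex conjugate, and $\omega(-1)$ inverts $\eta$ and centralizes $G_2(q)$.

Conversely, let $V{\downarrow}_{P_1}$ be irreducible, and let $\varphi$ be the Brauer character of $V$. By Proposition 4.1 and Lemma 4.4, exactly one orbit of characters $\eta$ occurs, and $V_\eta$ is the reduction of $G_2[\theta^{\pm1}]$. So $\varphi(1)=E_6[\theta](1)/z$, which is prime to $r_9r_{12}$. No nontrivial semisimple element of $G^*$ has a centralizer of order divisible by $r_9r_{12}$. By Lemma 2.1, $\varphi$ lies in $\mathcal E_\ell(G,1)$. In particular $Z(G)$ acts trivially on $V$.

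Let $\tilde\varphi$ be the sum of the $z$ conjugates of $\varphi$ under diagonal automorphisms. For a suitable choice of $\rho$, Lemma 4.4 shows that $\tilde\varphi$ and $\hat\rho$ agree on $P_1$. By Lemma 4.5, $\tilde\varphi=\hat\rho$.

Finally, take $g\in G$ of order $r_9$ or $r_{12}$, different from $\ell$. It is regular semisimple, and its class is stable under diagonal automorphisms. So $z\varphi(g)=\rho(g)=m_w=\pm1$. As $\varphi(g)$ is an algebraic integer, $z=1$ and $\varphi=\hat\rho$. ∎

## 5. Reductive and subfield subgroups

In this section $V$ is a nontrivial irreducible $\mathbb FG$-module. In case (iv) of Proposition 2.3 we write $H^\circ=\mathbf H^F$. In case (iii) we put $H^\circ=H$.

### 5.1. Modules which are not small

**Lemma 5.1.** *If $G=F_4(2^f)$ and $V$ is not small, then a character of $A$ of plus type occurs in $V$.*

*Proof.* By Theorem 3.5, the twist of $V$ by a graph automorphism is not small either. This automorphism carries $Z(Q)$ to a conjugate of $A$. So there is a nonsingular character $\nu$ of $A^*$ such that $V_\nu=W_\nu\otimes M_\nu$, with $\Omega_6^\pm(q)$ nontrivial on $M_\nu$.

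We may assume that $\nu$ is trivial on the root subgroups for $e_1\pm e_2$ and $e_1\pm e_3$. Let $J_1$ be the product of the root subgroups for $\frac12(e_1+e_2+e_3\pm e_4)$. The point $X_{e_2+e_3}\le\Omega_6^\pm(q)$ does not act by scalars on the nonzero space $W_\nu^{J_1}\otimes M_\nu$.

So $V^\Lambda$ affords a character of $J$ which is the orthogonal sum of a nondegenerate binary form and a nonzero form in one variable. This ternary form is hyperbolic on some 2-space. Now conjugate by $D$ and use the end of §2.2. ∎

**Proposition 5.2.** *If $H$ is as in Proposition 2.3(iv) and $V$ is not small, then $V{\downarrow}_H$ is reducible.*

*Proof.* Suppose that $V{\downarrow}_H$ is irreducible. Then $\mathbf H$ is in the first list. If $\mathbf H=B_4$, then $p=2$, since otherwise $H$ has a central involution.

In the largest simple factor of $\mathbf H$, take the highest root and the highest root orthogonal to it. In types $B_n$ and $D_n$ take $e_1+e_2$ and $e_3+e_4$. These give two commuting long root subgroups $SL_2(q)$ of $G$. After conjugation we may assume that they belong to $\alpha$ and $\beta$. So $\omega$ is a cocharacter of $\mathbf H$.

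Put $A_H=A\cap H^\circ$, $Q_H=Q(\omega)\cap H^\circ$ and $L_H=L(\omega)\cap H$. The $H^\circ$-class of $\omega$ is $H$-stable, so $H=H^\circ L_H$. The order formulas give

$$(H:Q_HL_H)=(H^\circ:H^\circ\cap P(\omega))\le\frac{|Q_H|}{(1-q^{-1})^2(1-q^{-2})^2}<\frac32|Q_H|.\tag{5.1}$$

The subspace $A_H$ of $A$ is proper and nondegenerate. In the order of Table II, its dimension is $6$ in $F_4$; $4,6,7,3$ in $E_6$; $6,4,8$ in $E_7$; and $10,6$ in $E_8$. So some nonsingular character is trivial on $A_H$. In type $F_4$ it is of plus type.

Let $\Omega$ be the $L(\omega)$-orbit of this character. By Lemmas 2.2 and 5.1, its members occur in $V$ with some multiplicity $m>0$. Thus

$$\dim V\ge m|\Omega|.\tag{5.2}$$

If $\nu\in\Omega$ is trivial on $A_H$, then $\dim V_\nu^{Q_H}=m|A_H|/|Q_H|$, because the character of $W_\nu$ vanishes outside $A$. There are at most $(A:A_H)$ such $\nu$. So the sum of these spaces is a nonzero $Q_HL_H$-module of dimension at most $m|A|/|Q_H|$.

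The central subgroup $\omega(\mathbb F_q^\times)$ of $L_H$ permutes the summands in orbits of length $(q-1)/(2,q-1)$. Any of its nonzero eigenspaces is therefore a $Q_HL_H$-submodule of dimension at most
$$\frac{(2,q-1)}{q-1}\cdot\frac{m|A|}{|Q_H|}.$$
Combine this with (2.1), (5.1) and (5.2). The multiplicity $m$ cancels, and we obtain
$$(q-1)\frac{|\Omega|}{|A|}<\frac32\,(2,q-1).$$
The left side exceeds 5 in type $E$, and exceeds 3 for $F_4(2^f)$. This is a contradiction. ∎

### 5.2. Subfield subgroups

**Proposition 5.3.** *If $H$ is as in Proposition 2.3(ii), then $V{\downarrow}_H$ is reducible.*

*Proof.* The characters in Table I are $F_0$-invariant and trivial on $Z(G)$. So if $V$ is small, some operator on $V$ induces $F_0$ by conjugation. It is not scalar and it commutes with $H$, so $V{\downarrow}_H$ is reducible.

Let $V$ not be small, and suppose that $V{\downarrow}_H$ is irreducible. If $r\ge3$ or $G=F_4(q)$, then (2.4), applied over $\mathbb F_{q_0}$, gives $\dim V<\mathfrak b(G)$. So $G$ has type $E$, and $q=q_0^2$ with $q_0\ge3$.

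Choose the torus and $\alpha$ to be $F_0$-stable, and choose $\chi$ trivial on $Z^{F_0}$. Put $Q_H=Q^{F_0}$, $L_H=H\cap L(\alpha^\vee)$ and $K_H=H\cap K$. The restriction of $W$ to $Q_H$ is the regular module of $Q_H/Z^{F_0}$. So $W^{Q_H}$ affords a linear character $\varepsilon$ of $K_H$. If $M_1$ is an irreducible $K$-submodule of $M$, then $V^{Q_H}$ contains $(\varepsilon\otimes M_1){\uparrow}_{K_H}^{L_H}$.

The group $L_H$ acts on $Z$ through $\mathbb F_{q_0}^\times$, which consists of squares in $\mathbb F_q^\times$. So $L_H$ lies in the central product $K\cdot\alpha^\vee(\mathbb F_q^\times)$, to which $M_1$ extends. The induced module is therefore $(\varepsilon{\uparrow}^{L_H})\otimes M_1$. Its first factor is a module for the abelian group $L_H/K^{F_0}$.

Hence $V$ has a $Q_HL_H$-submodule of dimension $\dim M_1\le\dim M$. By (2.1) and (2.2),
$$(q_0^2-1)q_0^{6a+8}\le(H:Q_HL_H)<2q_0^{6a+9}.$$
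This is false for $q_0\ge3$. ∎

### 5.3. Small modules

**Proposition 5.4.** *Let $V$ be small, and let $H$ be as in Proposition 2.3(iii) or (iv). If $V{\downarrow}_H$ is irreducible, then $G=F_4(q)$ with $q$ odd, $H={}^3D_4(q).3$, and $V$ is a composition factor of $\hat\rho_0$.*

*Proof.* 1) Let $G=F_4(q)$ with $q$ odd. The subgroups of types $B_4$ and $A_1C_3$ have central involutions, so they are excluded.

The subgroup $\mathrm{Spin}_8^+(q).\mathsf S_3$ has a normal four-group $E$, which is a diagonal subgroup of $D=SL_3(q)$. All nontrivial characters of a unipotent radical $\mathbb F_q^2$ of $D$ occur in $V$, and $E$ has a regular orbit on them. So $V^E\ne0$, and this subgroup is excluded too. Only ${}^3D_4(q).3$ remains.

We may now assume, for any $G$, that $V$ has Brauer character $\hat\rho-k\cdot1_G$ with $\rho$ unipotent. We derive a contradiction.

2) We claim that $k\le2$. Each trivial composition factor of $\hat\rho$ gives one in every Harish-Chandra restriction.

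For $B_{2,1}$ and for the characters $\phi_{2,4}$, the restriction to the torus has dimension 0 and 2 respectively. For $\phi_{n,1}$ of $E_n(q)$, the restriction to a Levi subgroup $A_{n-1}$ is the permutation character on projective space. This has at most two trivial composition factors. For $\phi_{4,1}$, the restriction to $A_2\tilde A_1$ has constituents of degrees $1$, $q^2+q$ and $q$. The last two have a trivial factor only when $\ell$ divides $\Phi_3$ or $\Phi_2$ respectively, and these numbers are coprime. This proves the claim.

It follows that $\rho{\downarrow}_H=\rho'+\rho''$, where $\rho'$ is irreducible, $\rho''(1)\le k\le2$, and all $p$-elements lie in the kernel of $\rho''$.

3) We claim that $\rho''=0$. This is clear for $B_{2,1}$.

Suppose that $H={}^3D_4(q).3<F_4(q)$ and that $\rho$ is the character $\phi_{2,4}$ not contained in $1_P{\uparrow}^G$. A Sylow $p$-subgroup $U$ of $H^\circ$ lies in the radical of a parabolic subgroup whose Levi factor has derived group $D$. So the $U$-fixed space of $\rho$ has dimension at least $q^2+q\ge56$. For an irreducible character of ${}^3D_4(q)$ this dimension is at most 12. Hence for $\rho'+\rho''$ it is at most 38, a contradiction.

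In every other case there is a parabolic subgroup $P^*$ of $G$ with three properties:

- $\rho$ has a nonzero $P^*$-fixed vector $v$;
- $P^*$ contains a Borel subgroup $B_H$ of $H^\circ$;
- $P^*$ and $O^{p'}(H^\circ)$ generate $G$.

For $B_4$, the split $D_4$, and ${}^2F_4$ in $F_4(q)$, take a Borel subgroup. Otherwise take the normalizer of a point of $H^\circ$ normalized by $B_H$. This works because $\rho$ is then a constituent of $1_P{\uparrow}^G$.

By the third property, $v$ has a nonzero component in $\rho'$. So $\rho'{\downarrow}_{H^\circ}$ is a sum of conjugates of a nontrivial unipotent character in the principal series. For $q\ge7$, the degree formulas [C, Chapter 13] show that $\rho'(1)$ and $\rho(1)$ are divisible by $p$, and by 4 if $p=2$. As $\rho''(1)\le2$, the claim follows.

4) Thus $\rho(1)$ divides $|H|$. This fails in every case:

- in $E_8(q)$, the prime $r_{24}$ does not divide $|H|$;
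- in $E_7(q)$, one of $r_7,r_{14}$ does not divide $|H|$;
- in $E_6(q)$ and ${}^2E_6(q)$, the prime $r_9$, respectively $r_{18}$, does not divide $|H|$;
- in $F_4(q)$, the prime $r_8$ does not divide $|H|$ unless $H=Sp_8(q)$. The order of $Sp_8(q)$ is divisible by none of $\Phi_3^2$, $\Phi_6^2$, $\Phi_{12}$. ∎

### 5.4. Restrictions to ${}^3D_4(q)$

**Proposition 5.5.** *Let $G=F_4(q)$ with $q$ odd. The nontrivial composition factor $V$ of $\hat\rho_0$ is irreducible over $H={}^3D_4(q)$.*

*Proof.* We may assume that $H$ contains the subgroup $SL_3(q)$ belonging to $\alpha,\alpha'$. A subscript $H$ denotes intersection with $H$. The decompositions in (2.2) and (2.3) also hold for $H$, with $K_H=SL_2(q^3)$. Denote the multiplicity module by $M_H$.

The group $Q$ is the central product of $Q_H$ and a Heisenberg group of order $q^7$, whose quotient by $Z$ is the natural $K_H$-module. Since $V_\chi=W$, the module $M_H(V)$ is the full Weil module of $SL_2(q^3)$, of dimension $q^3$. Its $N_H$-fixed space is spanned by the delta function at 0, which the Fourier transform does not fix. So $M_H(V)$ has no nonzero $K_H$-fixed vector, in any characteristic $\ell$.

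The Levi subgroup of $H$ has four orbits on the nontrivial characters of $Q'_H/Z'$; see [Hi]. Their lengths are
$$|\mathcal O_1|=(q-1)(q^3+1),\qquad|\mathcal O_2|=q(q^6-1),\qquad\tfrac12q^3(q-1)(q\mp1)(q^3\pm1).$$
A character $(\chi,1,\kappa,b)$ lies in $\mathcal O_1$ exactly when $\kappa=b=1$. By Lemma 3.6,
$$\dim V^{Z'}/V^{Q'}=(q^4-1)(q^3+1)=|\mathcal O_1|+|\mathcal O_2|.$$

The last two orbits are too long to occur. The orbit $\mathcal O_1$ occurs, by restriction of $\xi_0$. The orbit $\mathcal O_2$ occurs because $N_H$ acts nontrivially on $M_H(V)$. By the count, each occurs exactly once, and $V^{Q'_H}=V^{Q'}$. In particular, exactly one composition factor $V_0$ of $V{\downarrow}_H$ affords $\mathcal O_2$.

Let $Y$ be an irreducible $H$-submodule not affording $\mathcal O_2$. By (2.3), $N_H$ acts trivially on $M_H(Y)\subseteq M_H(V)$, and hence so does $K_H$. So $M_H(Y)=0$, and $Y$ is trivial. Then $Y\subseteq V^{Q'_H}=V^{Q'}$ is fixed by $\langle H,Q'\rangle=G$, which is impossible.

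Thus the socle of $V{\downarrow}_H$ is $V_0$. The same argument for $V^*$ shows that the head is $V_0$. Since $V_0$ has multiplicity one, $V{\downarrow}_H=V_0$. ∎

## 6. Proof of the main theorem and a further result

### 6.1. Proof of Theorem 1.2

The restrictions in (i) and (ii) are irreducible by Proposition 5.5 and Theorem 4.6.

Conversely, let $V{\downarrow}_H$ be irreducible, and let $\tilde H\ge H$ be a maximal subgroup of $G$. Apply Proposition 2.3 to $\tilde H$. Then apply Proposition 4.1, Theorem 4.6 and Propositions 5.2–5.4. They show that $(G,\tilde H,V)$ is as in (i) or (ii). It remains to determine $H$.

In case (i), suppose that $H_0=H\cap{}^3D_4(q)$ is a proper subgroup of ${}^3D_4(q)$. If $O_p(H_0)\ne1$, then $H$ lies in a parabolic subgroup of $G$ by the Borel–Tits theorem. This contradicts Proposition 4.1. Otherwise $H_0$ embeds in a proper Levi subgroup of ${}^3D_4(q)$, or lies in a non-parabolic maximal subgroup. By [K], these all have order less than $q^{14}$. So $|H|<3q^{14}<(\dim V)^2$, a contradiction.

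In case (ii), say $\tilde H=P_1$. We have $\dim V>q^{29}/4$ and $|P_1|<q^{62}$, so $(P_1:H)<16q^4$. Proper subgroups of $\mathrm{Spin}_{10}^+(q)$ have index greater than $q^8$ [KL, Table 5.2.A], and $Q_1$ is an irreducible module of order $q^{16}$. Hence $H\ge[P_1,P_1]\ge I_\eta$. Since $V{\downarrow}_{P_1}$ is induced from $I_\eta$, Mackey's formula forces $P_1=HI_\eta=H$. ∎

### 6.2. Containments in the family $\mathcal S$

As in [KT, §8.2], the theorem yields the statement needed in the Aschbacher–Scott program, with outer automorphisms allowed.

**Corollary 6.1.** *Let $H<\Gamma$ be almost quasi-simple subgroups of $GL(V)$, with $\Gamma^{(\infty)}$ a quotient of $G$. Suppose that $V{\downarrow}_H$ is irreducible, primitive and tensor-indecomposable. Then either $H^{(\infty)}=\Gamma^{(\infty)}$, or*
$$(H^{(\infty)},\Gamma^{(\infty)})=({}^3D_4(q),F_4(q))$$
*with $q$ odd and $V$ as in Theorem 1.2(i).*

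*Proof.* The restriction of $V$ to $H^{(\infty)}$ is homogeneous by primitivity. It is then irreducible by tensor-indecomposability. Apply Theorem 1.2 to the preimage of $H^{(\infty)}$ in $G$, which is not a proper parabolic subgroup. ∎

## References

[A] M. Aschbacher, On the maximal subgroups of the finite classical groups, *Invent. Math.* 76 (1984).

[ABS] H. Azad, M. Barry, G. Seitz, On the structure of parabolic subgroups, *Comm. Algebra* 18 (1990).

[BM] M. Broué, J. Michel, Blocs et séries de Lusztig dans un groupe réductif fini, *J. reine angew. Math.* 395 (1989).

[BK] R. Brylinski, B. Kostant, Nilpotent orbits, normality, and Hamiltonian group actions, *J. Amer. Math. Soc.* 7 (1994).

[C] R. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*, Wiley, 1985.

[CH] A. Cohen, A. Helminck, Trilinear alternating forms on a vector space of dimension 7, *Comm. Algebra* 16 (1988).

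[CST] D. Craven, D. Stewart, A. Thomas, A new maximal subgroup of $E_8$ in characteristic 3, *Proc. Amer. Math. Soc.* 150 (2022).

[CKS] C. Curtis, W. Kantor, G. Seitz, The 2-transitive permutation representations of the finite Chevalley groups, *Trans. Amer. Math. Soc.* 218 (1976).

[DM] F. Digne, J. Michel, *Representations of Finite Groups of Lie Type*, Cambridge, 1991.

[GM] M. Geck, G. Malle, *The Character Theory of Finite Groups of Lie Type*, Cambridge, 2020.

[GMST] R. Guralnick, K. Magaard, J. Saxl, P. H. Tiep, Cross characteristic representations of symplectic and unitary groups, *J. Algebra* 257 (2002).

[Hi] F. Himstedt, Character tables of parabolic subgroups of Steinberg's triality groups, *J. Algebra* 281 (2004).

[HNT] F. Himstedt, H. N. Nguyen, P. H. Tiep, On the restriction of cross characteristic representations of ${}^2F_4(q)$ to proper subgroups, arXiv:0910.4758.

[H] G. Hiss, On the decomposition numbers of $G_2(q)$, *J. Algebra* 120 (1989).

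[HM] G. Hiss, G. Malle, Low-dimensional representations of special unitary groups, *J. Algebra* 236 (2001).

[HS] G. Hiss, J. Shamash, 3-blocks and 3-modular characters of $G_2(q)$, *J. Algebra* 131 (1990); 2-blocks and 2-modular characters of the Chevalley groups $G_2(q)$, *Math. Comp.* 59 (1992).

[Ho] C. Hoffman, Projective representations for some exceptional finite groups of Lie type, in *Modular Representation Theory of Finite Groups*, de Gruyter, 2001.

[K] P. Kleidman, The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups, *J. Algebra* 115 (1988).

[KL] P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge, 1990.

[KMT] A. Kleshchev, L. Morotti, P. H. Tiep, Irreducible restrictions of spin representations of symmetric and alternating groups, arXiv:2510.08223.

[KT] A. Kleshchev, P. H. Tiep, Representations of the general linear groups which are irreducible over subgroups, *Amer. J. Math.* 132 (2010).

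[LaS] V. Landazuri, G. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, *J. Algebra* 32 (1974).

[LS] M. Liebeck, G. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in *Groups, Combinatorics and Geometry (Durham, 2001)*, World Scientific, 2003.

[MM] K. Magaard, G. Malle, Low-dimensional representations of finite orthogonal groups, arXiv:1905.08960.

[MMT] K. Magaard, G. Malle, P. H. Tiep, Irreducibility of tensor squares, symmetric squares and alternating squares, *Pacific J. Math.* 202 (2002).

[N] H. N. Nguyen, Irreducible restrictions of Brauer characters of the Chevalley group $G_2(q)$ to its proper subgroups, *J. Algebra* 320 (2008).

[NT] H. N. Nguyen, P. H. Tiep, Cross characteristic representations of ${}^3D_4(q)$ are reducible over proper subgroups (with an appendix by F. Himstedt), *J. Group Theory* 11 (2008).

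[S] G. Seitz, Cross-characteristic embeddings of finite groups of Lie type, *Proc. London Math. Soc.* 60 (1990).
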